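\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Mgl}{\mathcal{M}_{g,l}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Uhat}{\widehat{U}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Rreg}{R^{\mathrm{reg}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Volumes of real Lagrangians]{Witten's volume formula for decomposable representations and real Lagrangians of moduli spaces associated to surface groups}
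\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Real structures on a punctured surface define Lagrangians in its moduli spaces of flat connections. Schaffhauser's decomposable representations are an example. We prove an analogue of Witten's volume formula for these Lagrangians, for every compact connected semi-simple group, every real structure and arbitrary conjugacy classes. Whenever irreducible representations are dense in the moduli space, the Reidemeister torsion volume of the Lagrangian equals a heat-regularized series of characters and spherical functions. No smoothness or convergence assumption is needed. The volume can be infinite, and we give a necessary and sufficient condition for it to be finite. For closed surfaces we obtain odd zeta values. As an application, we determine where the density in the compact Thompson problem diverges for three regular classes of $SU(n)$.
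\end{abstract}

\maketitle

\section{Introduction}

This article determines the volume of the Lagrangians that real structures define in the moduli spaces
$$\Mgl:=\Hom_{\calC}(\pi,U)/U.$$
Here $\pi$ is the fundamental group of a closed oriented surface $\Sigma$ of genus $g$ with $l$ points removed, $U$ is a compact connected semi-simple Lie group, and the loops $\gamma_1,\dots,\gamma_l$ around the punctures are sent to prescribed conjugacy classes. A representation is called \emph{irreducible} if its centralizer is finite. These spaces are symplectic \cite{AB}. Witten \cite{Wi} found that their volume is, up to normalization,
$$\sum_{\lambda} d_\lambda^{\,2-2g-l}\,\chi_\lambda(\calC_1)\cdots\chi_\lambda(\calC_l),$$
where $\lambda$ runs through the set $P_+$ of dominant weights, and $d_\lambda$ and $\chi_\lambda$ are the dimension and character of the irreducible module $V_\lambda$. Proofs can be found in \cite{Liu,MW,AMW}.

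Falbel and Wentworth \cite{FW}, and then Schaffhauser \cite{Sch} in general, constructed a Lagrangian in $\Mgl$ out of \emph{decomposable representations}. It belongs to a larger family. Let $\sigma$ be an orientation-reversing involution of the punctured surface and $\Gamma\supset\pi$ the orbifold fundamental group of the quotient. Let $\tau$ be an automorphism of $U$ with $\tau^2=1$, and set $\Uhat:=U\rtimes\mathbb{Z}/2=U\sqcup U\tau$. A \emph{real representation} is a morphism $x:\Gamma\to\Uhat$ with $x^{-1}(U)=\pi$. The real representations of a given type (definition \ref{type}) form a compact set $R$. Restriction to $\pi$ maps $\calL:=R/U$ to $\Mgl$, and is a Lagrangian immersion of orbifolds over the irreducible locus. See \cite{LS} for mod $2$ Betti numbers of such Lagrangians and \cite{GS} for their intersections.

A Lagrangian has no Liouville measure. However, Witten's description of that measure as a Reidemeister torsion does make sense on $\calL$, and it defines a volume $\vol(\calL)\in[0,\infty]$. Fourier analysis computes the associated Yang--Mills partition function $Z_t$. For decomposable representations into a simply connected group, it is
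\begin{equation}\label{Zdecomp}
Z_t=\sum_{\lambda\in 2P_+}e^{-tE_\lambda/2}\,d_\lambda^{\,1-g}\,\varphi_\lambda(e_1)\cdots\varphi_\lambda(e_l).
\end{equation}
Here $E_\lambda$ is the Casimir eigenvalue, $\varphi_\lambda$ is the spherical function of $U/\mathrm{Fix}(\tau)$, and $e_j$ is inverted by $\tau$ and satisfies $e_j^2\in\calC_j$. The general series is given in proposition \ref{series}.

The difficulty is to decide whether $Z_t$ tends to $\vol(\calL)$ as $t\to0$, because mass may accumulate on reducible representations. Duistermaat--Heckman theory does not apply to $\calL$, and the volume can be infinite although $\calL$ is compact. One integer turns out to govern the answer.

\begin{definition}[Index of a real representation]\label{index}
For $x\in R$, let $\fh\subset\fu:=\mathrm{Lie}(U)$ be the centralizer of $x(\pi)$. Let $\fh^-\subset\fh$ be the subspace on which $x(\Gamma\setminus\pi)$ acts by $-1$, and let $\fm:=[\fh^-,\fu]$. We call $x$ \emph{singular} if $\fh^-\neq0$. The \emph{index} of $x$ is
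$$\delta(x):=(g-1)\dim\fm+\frac12\sum_{j=1}^l\rk\big((1-\Ad x(\gamma_j))|_{\fm}\big)+\dim[\fh^-,\fh]-2\dim\fh^-.$$
\end{definition}

\begin{theorem}[The volume of a real Lagrangian]\label{main}
Fix any $U$, $\tau$, $\sigma$ and any type for which $R\neq\emptyset$.
\begin{enumerate}
\item[(i)] If every singular point has positive index, then $\vol(\calL)<\infty$ and the Yang--Mills measures converge weakly to the torsion measure. In particular,
\begin{equation}\label{formula}
\vol(\calL)=\lim_{t\to0}Z_t.
\end{equation}
\item[(ii)] Assume that irreducible representations are dense in $\Mgl$. For simply connected $U$, it suffices that one exists. Then \eqref{formula} always holds in $(0,\infty]$, and the volume is finite if and only if every singular point has positive index.
\item[(iii)] In all cases, with $\delta_*:=\min_R\delta$, there are $c,C>0$ such that for small $t$
$$c\,t^{\delta_*/4}\leq Z_t\leq C\,t^{\delta_*/4}\,|\log t|^{\dim U}.$$
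\end{enumerate}
\end{theorem}

For instance, the decomposable $SU(2)$-representations of a closed surface of genus $g\geq3$ have volume $(1-2^{1-g})\zeta(g-1)$. The proof has three steps:
\begin{enumerate}
\item[1.] writing $R$ as a fibre of a map $\Phi:X\to U$ and computing the law of $\Phi$ (sections \ref{notion} and \ref{partition});
\item[2.] showing that $\Phi$ has quadratic singularities, whose scaling exponent is $\delta$ (section \ref{local});
\item[3.] controlling the mass near these singularities by induction on $\dim\fh^-$ (section \ref{limit}).
\end{enumerate}
Section \ref{volume} concludes the proof and makes the criterion explicit for closed surfaces and for regular classes. In section \ref{application} we turn to the compact Thompson problem of \cite{Sch}. For sums of real symmetric matrices, Coquereaux and Zuber \cite{CZ} found divergent densities in size $3$. They asked for a general account of these singularities and for a geometric meaning of their ``volume'' (see also \cite{CMZ}). In the multiplicative setting, that volume is the torsion volume of $\calL$, and we locate its divergences in every size.

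When $\sigma$ has no fixed points and $\tau=1$, the series is the one for non-orientable surfaces studied by Witten \cite{Wi}, Ho and Jeffrey \cite{HJ}, and Mulase and Penkava \cite{MP}. The character computation below follows their method. For orientable surfaces, the limit of the Yang--Mills measure is treated in \cite{Fo,Se,DN}. The local normal form we use is due to O'Shea and Sjamaar \cite{OS}, and induction through such models is modelled on \cite{SL}. Our results concern the torsion volume only. They do not compute the Riemannian volume of $\calL$, which depends on a conformal structure, or its Floer homology.

\section{The notion of torsion volume}\label{notion}

In this section, we describe real representations by generators and relations, beginning with the decomposable ones. We then define their volume. Throughout, $\fu$ carries minus the Killing form, and Haar measures have total mass $1$.

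\subsection{The case of decomposable representations}\label{decomp}

Assume that $\tau$ is of maximal rank, that is, it inverts a maximal torus $T$. Let $K:=\mathrm{Fix}(\tau)$. In \cite{Sch}, a representation $(a_i,b_i,c_j)$ is called decomposable if there are elements $v_i,w_j$ inverted by $\tau$ such that
$$[a_i,b_i]=v_iv_{i+1}^{-1},\qquad c_j=w_jw_{j+1}^{-1},\qquad \tau(a_i)=v_{i+1}^{-1}b_iv_{i+1},$$
where $v_{g+1}=w_1$ and $w_{l+1}=v_1$. The elements $\iota_i:=v_i\tau$ and $s_j:=w_{j+1}\tau$ of $\Uhat$ are involutions. Put $y_i:=\iota_{i+1}b_i$. Then $y_i^2=a_ib_i$ and $\iota_i=y_i^2\iota_{i+1}y_i^{-2}$. A representation together with a decomposition is therefore the same as a collection of elements $y_i\in U\tau$, $h\in U$ and involutions $s_0,\dots,s_l\in U\tau$ with
$$s_{j-1}s_j\in\calC_j,\qquad s_l=h^{-1}s_0h,\qquad y_1^2\cdots y_g^2\,h=1.$$
The inverse construction is $\iota_{g+1}=s_0$, $a_i=y_i\iota_{i+1}$, $b_i=\iota_{i+1}y_i$.

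By \emph{the Lagrangian of decomposable representations} we mean the space of such data, up to conjugation, in which every $s_j$ is conjugate to $\tau$. This condition is automatic for $SU(n)$; the other possibilities are covered by the next subsection. Since $U=KTK$ and the Weyl group is represented in $K$, the pair $(s_{j-1},s_j)$ is then conjugate to $(e_j\tau e_j^{-1},\tau)$, for any $e_j\in T$ with $e_j^2\in\calC_j$.

\subsection{The case of an arbitrary real structure}

Let $\tau$ and $\sigma$ now be arbitrary. The surface $Y:=\Sigma/\sigma$ has $p$ handles or $k$ cross-caps (the other number being $0$), $q$ interior punctures, and $r$ boundary circles, called \emph{mirrors}. Thus $2-2p-k-r=1-g$. By the standard presentation of $\Gamma$ \cite{Ma}, a real representation consists of:
\begin{itemize}
\item elements $a_i,b_i\in U$ ($i\leq p$), $y_i\in U\tau$ ($i\leq k$) and $c_i\in U$ ($i\leq q$);
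\item for each mirror carrying $m\geq0$ punctures, an element $h\in U$ and involutions $s_0,\dots,s_m\in U\tau$ with $s_m=h^{-1}s_0h$.
\end{itemize}
These are subject to the relation $\Phi=1$, where
$$\Phi:=\prod_{i=1}^p[a_i,b_i]\prod_{i=1}^ky_i^2\prod_{i=1}^qc_i\prod_{i=1}^rh_i .$$

\begin{definition}[Type]\label{type}
A \emph{type} assigns a conjugacy class $\calC_i$ to each interior puncture. To each mirror it assigns involutions $\theta_0,\dots,\theta_m\in U\tau$ with $\theta_m=\theta_0$, and elements $e_1,\dots,e_m\in U$. We require that $c_i\in\calC_i$, that $s_0$ be $U$-conjugate to $\theta_0$, and that each pair $(s_{j-1},s_j)$ be $U$-conjugate to $(e_j\theta_{j-1}e_j^{-1},\theta_j)$.
\end{definition}

Every real representation has a type, and the type determines the conjugacy classes at all $l$ punctures of $\Sigma$.

For one mirror, let $B$ be the set of allowed $(s_0,\dots,s_m,h)$. It is an iterated bundle with compact homogeneous fibres. Let $K_j\subset U$ be the centralizer of $\theta_j$. For $u\in U$ and $k_j\in K_j$, set
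\begin{equation}\label{param}
\begin{gathered}
u_0=uk_0^{-1},\qquad u_j=u_{j-1}e_j^{-1}k_j^{-1},\qquad s_j=u_j\theta_ju_j^{-1},\\
h=u\,(k_me_mk_{m-1}\cdots e_1k_0)\,u^{-1}.
\end{gathered}
\end{equation}
This is a surjective submersion $U\times\prod K_j\to B$. Indeed, $u$ moves $s_0$ through its class, $k_{j-1}$ moves $s_j$ through its fibre while fixing $s_0,\dots,s_{j-1}$, and $k_m$ moves $h$ through its fibre. So the image of Haar measure is a smooth positive probability measure on $B$.

\subsection{The measure}

Consider the compact manifold
$$X:=U^{2p}\times(U\tau)^k\times\calC_1\times\cdots\times\calC_q\times B_1\times\cdots\times B_r$$
with its product probability measure $dx$. Then $R=\Phi^{-1}(1)\subset X$.

\begin{definition}[Torsion volume]
Let $\Rreg\subset R$ be the set of points at which $\Phi$ is a submersion. The \emph{torsion measure} $\nu$ on $\Rreg$ is the quotient of $dx$ by the Haar measure of $U$. We set $\vol(\calL):=\nu(\Rreg)$.
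\end{definition}

We shall see that $\Rreg$ is the set of non-singular points. If $x|_\pi$ is irreducible, the deformation complex $\fu\to T_xX\to\fu$ has cohomology $T_{[x]}\calL$, in the middle degree only. The given densities on its three terms induce a density on $T_{[x]}\calL$, the Reidemeister torsion of the complex. Integrating this density over the orbifold quotient amounts to integrating $\nu$. Applied to $\pi$ in place of $\Gamma$, the same construction gives a constant multiple of the Liouville measure \cite{Wi,AMW}.

\begin{remark}
The measure $dx$, and hence $\nu$, is invariant under homeomorphisms of $Y$ that fix the mirrors, the punctures and a base disc pointwise. Such a homeomorphism induces an automorphism of a free groupoid, based on the boundary of the disc and on each mirror, so it preserves product Haar measure. It fixes the holonomies along the mirrors and the classes at the interior punctures. It therefore preserves the corresponding conditional measures, which vary continuously. By \eqref{param}, $dx$ is obtained by averaging these.
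\end{remark}

\section{The partition function}\label{partition}

Let $p_t=\sum_\lambda e^{-tE_\lambda/2}d_\lambda\chi_\lambda$ be the heat kernel of $U$. The \emph{Yang--Mills measure} and its total mass are
$$m_t:=p_t(\Phi(x))\,dx,\qquad Z_t:=m_t(X).$$
As $t\to0$, the function $p_t$ tends to the Dirac mass at $1$. Consequently,
\begin{equation}\label{regular}
\int f\,dm_t\longrightarrow\int f\,d\nu
\end{equation}
for every continuous $f$ with compact support in the open set where $\Phi$ is a submersion.

For a mirror, let $P_j$ be the orthogonal projection of $V_\lambda$ onto $V_\lambda^{K_j}$. Set
$$B_\lambda:=\tr_{V_\lambda}(P_me_mP_{m-1}\cdots e_1P_0),\qquad \varepsilon_\lambda:=\int_U\chi_\lambda(u\,\tau(u))\,du .$$

\begin{proposition}[The series]\label{series}
With $B^{(i)}_\lambda$ the factor attached to the $i$-th mirror,
$$Z_t=\sum_{\lambda\in P_+}e^{-tE_\lambda/2}\,d_\lambda^{\,1-g-q}\,\varepsilon_\lambda^{\,k}\,\prod_{i=1}^q\chi_\lambda(\calC_i)\prod_{i=1}^rB_\lambda^{(i)}.$$
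If $\tau$ is of maximal rank, then $\varepsilon_\lambda=1$ for all $\lambda$.
\end{proposition}

\begin{proof}
The factors of $\Phi$ are independent and have conjugation-invariant laws. By Schur's lemma, their averages act on $V_\lambda$ as scalars. The scalar is $d_\lambda^{-2}$ for a commutator, $\varepsilon_\lambda/d_\lambda$ for $y_i^2$, and $\chi_\lambda(\calC_i)/d_\lambda$ for $c_i$. By \eqref{param}, it is $B_\lambda/d_\lambda$ for $h$. The integral of $d_\lambda\chi_\lambda(\Phi)$ is $d_\lambda^2$ times the product of these scalars, which gives the series.

If $\tau$ inverts $T$, the twist of $V_\lambda$ by $\tau$ is its dual. The tensors in $V_\lambda\otimes V_\lambda$ fixed by all $u\otimes\tau(u)$ then form a line, and $\varepsilon_\lambda$ is the sign by which the flip acts on it. A generator of this line is non-degenerate and pairs each weight space with itself. The highest weight space has dimension one, so the generator is symmetric.
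\end{proof}

Suppose that all the $\theta_j$ of a mirror coincide. Then $\dim V_\lambda^{K_0}\leq1$, and $B_\lambda=\prod_j\varphi_\lambda(e_j)$ if this dimension is $1$, while $B_\lambda=0$ otherwise. For $U$ simply connected and $\tau$ of maximal rank, $V_\lambda^K\neq0$ exactly when $\lambda\in2P_+$, by the Cartan--Helgason theorem \cite[Ch.~V, \S4]{He}. This proves \eqref{Zdecomp}.

\section{Local structure of the space of real representations}\label{local}

In this section, we realize $X$ in the fixed-point set of an involution on a quasi-Hamiltonian space, and deduce a normal form for $\Phi$.

\subsection{The involution $\beta$}

Choose a disc $D\subset\Sigma$ that avoids the punctures and $\sigma(D)$, and a point $*\in\partial D$. Remove the punctures and the interiors of $D$ and $\sigma(D)$. Let $\Pi$ be the fundamental groupoid of the result, based at $\{*,\sigma(*)\}$. The morphisms $\rho:\Pi\to U$ with the prescribed classes at the $l$ punctures form a compact connected manifold $M$, the product of $U^{2g+2}$ with these classes.

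By \cite[\S9]{AMM}, $M$ is a quasi-Hamiltonian space for $G:=U\times U$. Its momentum map $\mu$ is the pair of boundary holonomies, and $\mu^{-1}(1)/G=\Mgl$. A neighbourhood of $\mu^{-1}(1)$ is a Hamiltonian $G$-manifold with momentum map $\Psi=\log\mu$ \cite[\S3]{AMM}. It is the extended moduli space of \cite{Je}, with the Atiyah--Bott form. Put
$$\beta(\rho):=\tau\circ\rho\circ\sigma_*,\qquad \tau_G(u_1,u_2):=(\tau(u_2),\tau(u_1)).$$
Then $\beta(a\cdot\rho)=\tau_G(a)\cdot\beta(\rho)$ for $a\in G$. Since $\sigma$ reverses the orientation and $\tau$ is an isometry, $\beta$ reverses the Atiyah--Bott form, and $\Psi\circ\beta=-\tau_G\circ\Psi$.

A fixed point $\rho$ of $\beta$ is the same as a real representation of the orbifold group of $Y\setminus D$. A loop $\gamma$ at $*$ is sent to $\rho(\gamma)$, and a path $\gamma$ from $*$ to $\sigma(*)$ is sent to $\rho(\gamma)\tau$. Thus $X\subset\mathrm{Fix}(\beta)$, and $\Phi$ is the first component of $\mu$, up to inversion.

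Moreover, $X$ is open and closed in $\mathrm{Fix}(\beta)$. The conjugacy class of an involution $s$ is locally constant. For fixed $s$, consider the fixed-point set of $c\mapsto sc^{-1}s$ in a conjugacy class. Its tangent spaces are spanned by the fundamental vector fields of the $\xi\in\fu$ with $\Ad(s)\xi=\xi$. So the orbits of the centralizer of $s$ are open in it, and the conjugacy class of each pair $(s_{j-1},s_j)$ is locally constant.

\subsection{The normal form}

We use the following form of the Marle--Guillemin--Sternberg theorem.

\begin{theorem}[{Real normal form, \cite[\S7]{OS}}]\label{OS}
Let $\beta$ be an anti-symplectic involution of a Hamiltonian $G$-manifold, compatible as above with $\tau_G$ and $\Psi$. Let $x$ be a fixed point with $\Psi(x)=0$ and stabilizer $H$, and let $\fh=\mathrm{Lie}(H)$. There is a unitary $H$-module $V$, with a conjugation $v\mapsto\bar v$ satisfying $\overline{hv}=\tau_G(h)\bar v$, such that a neighbourhood of $G\cdot x$ is isomorphic to a neighbourhood of the zero section of $G\times_H(\fh^\perp\times V)$. In this model,
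$$\Psi[a,\eta,v]=\Ad(a)(\eta+\Psi_V(v)),\qquad \beta[a,\eta,v]=[\tau_G(a),-\tau_G(\eta),\bar v],$$
where $\Psi_V$ is the quadratic momentum map of $V$.
\end{theorem}

For $x\in R$, the first projection identifies $H$ with the centralizer of $x(\pi)$ in $U$. It identifies $\tau_G|_H$ with conjugation by any element of $x(\Gamma\setminus\pi)$. The notation $\fh$, $\fh^-$ therefore agrees with definition \ref{index}. We write $d(x):=\dim\fh^-$.

\begin{proposition}[Normal form of $\Phi$]\label{normal}
Near $x\in R$ there are coordinates $(z,\eta,v)$ on $X$, with $\eta\in\mathbb{R}^{\dim U-d(x)}$ and $v$ in a Euclidean space $N$, and a homogeneous quadratic map $\kappa:N\to\fh^-$, such that:
\begin{enumerate}
\item[(i)] $\log\Phi$ is the image of $(\eta,\kappa(v))$ under an isometry depending smoothly on $z$;
\item[(ii)] $d\kappa_v\neq0$ for $v\neq0$;
\item[(iii)] $\dim N-2d(x)=\delta(x)$.
\end{enumerate}
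\end{proposition}

\begin{proof}
Use the chart $[\exp\zeta,\eta,w]$, with $\zeta,\eta\in\fh^\perp$. The fixed points of $\beta$ are given by $\tau_G\zeta=\zeta$, $\tau_G\eta=-\eta$ and $w\in W:=\{w\in V:\bar w=w\}$. The map $\Psi_V$ sends $W$ to $\fh^-$. For $\xi\in\fh^-$, its $\xi$-component is, up to a non-zero constant, the quadratic form of the symmetric operator $i\xi|_W$.

Let $W_0$ be the common kernel of these operators and $N$ its orthogonal complement in $W$. Write $w=w_0+v$, and put $z:=(\zeta,w_0)$ and $\kappa:=\Psi_V|_N$. The first projection identifies the $(-1)$-eigenspace of $\tau_G$ with $\fu$. Then (i) and (ii) hold.

For an orthogonal $H$-module $E$, let $e(E)$ be the real dimension of $\fh^-\cdot E$. It is the codimension of the subspace killed by $\fh^-$, and it is additive in $E$. Since $V=W\otimes\mathbb{C}$, we have $e(V)=2\dim N$. Compare the two descriptions of the $H$-module $T_xM$:
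$$(\fg/\fh)^{\oplus2}\oplus V\;\simeq\;\fu^{\oplus(2g+2)}\oplus\bigoplus_{j=1}^l\im\big(1-\Ad x(\gamma_j)\big).$$
Here $\fg\simeq\fu^{\oplus 2}$, and each $x(\gamma_j)$ commutes with $H$. Applying $e$ gives
$$2\dim N=(2g-2)\dim\fm+\sum_j\rk\big((1-\Ad x(\gamma_j))|_\fm\big)+2\dim[\fh^-,\fh],$$
which is (iii).
\end{proof}

By (i), the corank of $\Phi$ at $x$ is $d(x)$, so $\Rreg$ is the set of non-singular points. For small $v$ with $\kappa(v)=0$, let $x_v\in R$ be the point with coordinates $(0,0,v)$. The corank of $\Phi$ at $x_v$ is that of $d\kappa_v$. Hence, by (ii),
\begin{equation}\label{drop}
d(x_v)<d(x)\qquad\text{if }v\neq0 .
\end{equation}

\subsection{Density of irreducible real representations}

\begin{proposition}\label{dense}
If irreducible representations are dense in $\Mgl$, then the points $x$ with $x|_\pi$ irreducible are dense in $R$. If $U$ is simply connected, the hypothesis holds as soon as $\Mgl$ contains one irreducible representation.
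\end{proposition}

\begin{proof}
Take $x\in R$ and the model of theorem \ref{OS}. By hypothesis, $\Psi_V^{-1}(0)$ contains a vector with finite stabilizer. By \cite{KN}, this vector is stable for the complexified identity component of $H$. Stable vectors form a Zariski open set and $W$ is Zariski dense in $V$, so some $w\in W$ is stable.

Again by \cite{KN}, the function $\xi\mapsto\|\exp(i\xi)w\|^2$ on $\fh$ attains its minimum at a unique point $\xi$, and $w':=\exp(i\xi)w$ is a stable zero of $\Psi_V$. The function is invariant under $\xi\mapsto-\tau_G\xi$. So $\xi\in\fh^-$ and $w'\in W$. The points $[1,0,sw']$ lie in $R$, have finite stabilizer in $G$, and tend to $x$ as $s\to0$.

If $U$ is simply connected, $\mu^{-1}(1)$ is connected \cite[theorem 7.2]{AMM}. A connected symplectic quotient has a dense orbit type stratum \cite[\S5]{SL}. The irreducible locus is open. If it is non-empty, it meets that stratum and therefore contains it.
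\end{proof}

Under this hypothesis, the principal orbit theorem on $\Rreg$ shows that $\nu$ is carried by the irreducible points.

\section{Existence of the limit}\label{limit}

In this section, we study $m_t$ near a singular point. A family of measures is said to \emph{converge near a point} if, on some neighbourhood, it converges as $t\to0$ to a locally finite measure against all continuous compactly supported functions.

\subsection{Reduction to a quadratic map}

Let $G_t$ denote the centred Gaussian density of variance $t$ on any Euclidean space. Near $0\in\fu$ one has $p_t(\exp\xi)=(1+O(t))\,J_0(\xi)\,G_t(\xi)$ uniformly, with $J_0$ smooth and positive. Away from $1\in U$, the function $p_t$ is $O(e^{-c/t})$. So $m_t$ is exponentially small away from $R$. In the coordinates of proposition \ref{normal} at $x\in R$,
\begin{equation}\label{product}
m_t=(1+O(t))\,J\cdot\big(dz\otimes G_t(\eta)\,d\eta\otimes n_t\big),\qquad n_t:=G_t(\kappa(v))\,dv,
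\end{equation}
with $J$ smooth and positive. The singular points in this chart are those for which $\eta=0$ and $v$ is a critical zero of $\kappa$.

Test \eqref{product} against product functions divided by $J$. For a small zero $v$ of $\kappa$, including $v=0$, we obtain:
\begin{enumerate}
\item[(a)] $m_t$ converges near $x_v$ to a measure giving no mass to singular points if and only if $n_t$ converges near $v$ to a measure giving no mass to critical zeros;
\item[(b)] for any function $f(t)$, some neighbourhood of $x_v$ has $m_t$-mass $O(f(t))$ if and only if some neighbourhood of $v$ has $n_t$-mass $O(f(t))$.
\end{enumerate}
Write $d=d(x)$ and $\delta=\delta(x)$. On $\fh^-$ we have $G_t(4^{-j}y)=4^{jd}G_{16^jt}(y)$. Together with proposition \ref{normal}(iii), this gives the scaling law
\begin{equation}\label{scaling}
\int_N F(2^jv)\,dn_t(v)=2^{-j\delta}\int_NF\,dn_{16^jt}\qquad(j\in\mathbb{Z}).
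\end{equation}
When $N\neq0$, fix a continuous $\psi\geq0$, compactly supported in $N\setminus\{0\}$, with $\sum_{j\in\mathbb{Z}}\psi(2^jv)=1$ for $v\neq0$. Set $I(t):=\int\psi\,dn_t$. Clearly $I(t)\leq Ct^{-d/2}$ for all $t>0$.

\subsection{The case where all indices are positive}

\begin{proposition}\label{positive}
If every singular point has positive index, then $\nu$ is finite and $m_t\to\nu$ weakly on $X$.
\end{proposition}

\begin{proof}
We show by induction on $d(x)$ that, near each $x\in R$, the family $m_t$ converges to a measure giving no mass to singular points. For $d(x)=0$, this is \eqref{regular}.

Let $d(x)>0$. Then $\delta>0$, so $N\neq0$. By \eqref{drop}, the induction hypothesis applies to $x_v$ for every small zero $v\neq0$ of $\kappa$. By (a) and \eqref{scaling}, the family $n_t$ converges on all of $N\setminus\{0\}$ to a locally finite measure $n_0$ giving no mass to critical zeros. In particular $I(t)$ is bounded as $t\to0$, hence bounded on $(0,\infty)$.

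Let $F$ be continuous with compact support in $N$. For some $j_0$,
$$\int F\,dn_t=\sum_{j\geq j_0}\int F(v)\,\psi(2^jv)\,dn_t(v).$$
Each term converges as $t\to0$. By \eqref{scaling}, the $j$-th term is at most $2^{-j\delta}\sup|F|\sup I$ in absolute value. Since $\delta>0$, dominated convergence shows that $n_t$ converges on $N$ to $n_0$, with no mass at the origin. By (a), this completes the induction.

Since $X$ is compact, $m_t$ converges weakly to a finite measure carried by $\Rreg$. By \eqref{regular}, that measure is $\nu$.
\end{proof}

\subsection{The case of a non-positive index}

\begin{proposition}\label{nonpositive}
If a singular point $x$ with $\delta(x)\leq0$ lies in the closure of $\Rreg$, then $\vol(\calL)=\infty$ and $Z_t\to\infty$.
\end{proposition}

\begin{proof}
The map $\kappa$ has a regular zero $v_0$, and $v_0\neq0$ because $d>0$. Choose a continuous $F$ with $0\leq F\leq1$ and $F(v_0)=1$, supported in a ball on which $\kappa$ is a submersion. Take the ball so small that its dilates by powers of $2$ are disjoint. Then $\int F\,dn_t$ tends to some $c>0$. By \eqref{scaling},
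$$\lim_{t\to0}\int F(2^jv)\,dn_t(v)=2^{-j\delta}c\geq c\qquad(j\geq0).$$
By \eqref{product} and \eqref{regular}, $\Rreg$ contains infinitely many disjoint sets whose $\nu$-masses are bounded below. So $\nu$ is infinite. Finally, \eqref{regular} gives $\liminf Z_t\geq\nu(\Rreg)$.
\end{proof}

\subsection{The order of growth}

\begin{proposition}\label{growth}
The estimate of theorem \ref{main}(iii) holds.
\end{proposition}

\begin{proof}
In the chart at $x$, the region $|\eta|\leq t^{1/2}$, $|v|\leq t^{1/4}$ has mass at least $c\,t^{-d/2}t^{\dim N/4}=c\,t^{\delta(x)/4}$. This gives the lower bound.

For the upper bound, we show by induction on $d=d(x)$ that a neighbourhood of $x$ has mass $O(t^{\delta_*/4}|\log t|^{d})$. Compactness then concludes. If $N=0$, the mass is $O(t^{-d/2})=O(t^{\delta/4})$. This includes the case $d=0$.

Otherwise, \eqref{drop}, (b), \eqref{scaling} and the induction hypothesis give
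$$I(t)\leq C\,t^{\delta_*/4}(1+|\log t|)^{d-1}\qquad(t\leq1).$$
A small ball around $0\in N$ has $n_t$-mass at most $\sum_{j\geq0}2^{-j\delta}I(16^jt)$. There are $O(|\log t|)$ terms with $16^jt\leq1$. As $\delta\geq\delta_*$, each of them is at most $Ct^{\delta_*/4}(1+|\log t|)^{d-1}$. The remaining terms add up to at most
$$C\,t^{-d/2}\sum_{16^jt>1}2^{-j\dim N}=O(t^{\delta/4}).$$
Now apply (b) with $v=0$.
\end{proof}

\section{The volume of real Lagrangians}\label{volume}

We now assemble the main theorem, and work it out in the two standard situations.

\subsection{Proof of theorem \ref{main}}

Part (i) is proposition \ref{positive} and part (iii) is proposition \ref{growth}. Under the hypothesis of (ii), $\Rreg$ is dense in $R$ by proposition \ref{dense}, so $\vol(\calL)>0$. If all singular points have positive index, (i) applies. If not, proposition \ref{nonpositive} shows that both sides of \eqref{formula} are infinite.\qed

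\begin{remark}
Some hypothesis is needed in (ii). For the unpunctured sphere and $U=SU(2)$, the Lagrangian of decomposable representations has $\Rreg=\emptyset$ and $\delta=-4$. Its volume is $0$, whereas $Z_t$ is a heat trace on $S^2$ and grows like $t^{-1}$, in agreement with (iii).
\end{remark}

\subsection{Closed surfaces}

\begin{corollary}[Zeta values]\label{closed}
Let $U$ be simply connected, $\tau$ of maximal rank, $g\geq2$ and $l=0$. Assume that $\sigma$ has fixed points, and take $\theta_0=\tau$ on every mirror. Then
$$\vol(\calL)=\sum_{\lambda\in P_+}(\dim V_{2\lambda})^{1-g}.$$
This is independent of the topological type of $\sigma$. It is infinite exactly when $g=2$ and $U$ has a factor $SU(2)$.
\end{corollary}

\begin{proof}
If $a$ and $b$ generate a dense subgroup of $U$, then $(a,b,b,a,1,\dots,1)$ is an irreducible representation. So theorem \ref{main}(ii) applies. The terms in proposition \ref{series} are non-negative, and monotone convergence gives the formula.

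By Weyl's dimension formula, $d_{2\lambda}/d_\lambda$ is bounded above and below. For a simple group, $\sum d_\lambda^{-s}$ has abscissa of convergence equal to the rank divided by the number of positive roots \cite[theorem 5.1]{LL}. This is less than $1$ except for $SU(2)$, where the series is $\zeta(s)$.
\end{proof}

For $SU(2)$ and $g\geq3$, the volume is $(1-2^{1-g})\zeta(g-1)$. For $SU(3)$ and $g=2$, it is
$$\sum_{a,b\geq1\ \mathrm{odd}}\frac{2}{ab(a+b)}=2\int_0^1\frac{\operatorname{artanh}^2 s}{s}\,ds=\frac74\,\zeta(3).$$

\subsection{Regular conjugacy classes}

A class is \emph{regular} if the centralizers of its elements are maximal tori. Reducible representations can still occur for such classes, but they are almost always harmless.

\begin{corollary}[Regular classes]\label{generic}
Let $U$ be simple and simply connected. Let $l\geq1$, let all classes be regular, and let $2g-2+l\geq1$. Then $\vol(\calL)$ is finite and given by \eqref{formula}, except possibly in the following cases:
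\begin{enumerate}
\item[(i)] $2g-2+l=2$ and $U=SU(2)$;
\item[(ii)] $2g-2+l=1$ and $U$ is $SU(2)$, $SU(3)$, $SU(4)$ or $Spin(5)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $x$ be singular and $d=d(x)$. The Lie algebra of the centralizer of each $x(\gamma_j)$ is abelian and contains $\fh$. Hence $[\fh^-,\fh]=0$, and $1-\Ad x(\gamma_j)$ is invertible on $\fm$. Let $\Delta$ be the set of positive roots that do not vanish on $\fh^-$. Then $\dim\fm=2|\Delta|$ and
\begin{equation}\label{regindex}
\delta(x)=(2g-2+l)\,|\Delta|-2d .
\end{equation}

Choose the simple roots so that a generic element of $\fh^-$ is dominant. At least $d$ of them belong to $\Delta$. The sum of the simple roots along a path of the Dynkin diagram is a root, and it belongs to $\Delta$ if an end of the path does. Counting these paths gives
\begin{equation}\label{paths}
|\Delta|\geq\tfrac12\,d\,(2\rk U-d+1)\geq\tfrac12\,d\,(\rk U+1).
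\end{equation}
Thus $|\Delta|\geq d$ always, $|\Delta|>d$ in rank at least $2$, and $|\Delta|>2d$ in rank at least $4$. In types $B_3$ and $C_3$, the highest root is a further element of $\Delta$. In type $G_2$ there are three further elements. So $|\Delta|>2d$ in these types too. Outside the listed cases we get $\delta(x)>0$, and theorem \ref{main}(i) applies.
\end{proof}

The first exception does occur. It is the failure of square integrability for the convolution square of an orbital measure on $SU(2)/SO(2)$, found in \cite{AGP}. See \cite{GH} for the corresponding result on non-compact symmetric spaces.

\section{Application: the density in the compact Thompson problem}\label{application}

The compact Thompson problem of \cite{Sch} asks for unitary matrices $A_j$ with $A_j^tA_j$ in prescribed conjugacy classes and $A_1\cdots A_l=1$. It is shown there to be solvable exactly when $u_1\cdots u_l=1$ is solvable with $u_j$ in these classes. We consider its quantitative version.

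Let $\calC_1,\calC_2,\calC_3$ be regular classes of $SU(n)$. The set $\{A\in SU(n):A^tA\in\calC_j\}$ is the double coset $SO(n)\,e_j\,SO(n)$, where $e_j$ is diagonal and $e_j^2\in\calC_j$. Choose $A_1,A_2,A_3$ independently and uniformly in these double cosets. Define the density of their product at the identity by
$$\mathcal{D}:=\lim_{t\to0}\mathbb{E}\big[p_t(A_1A_2A_3)\big].$$
The average of $A_j$ on $V_\lambda$ is $\varphi_\lambda(e_j)$ times the projection onto $V_\lambda^{SO(n)}$. The expectation above is therefore the series \eqref{Zdecomp} with $g=0$ and $l=3$.

\begin{theorem}[Divergences in the compact Thompson problem]
Let $n\geq3$, and assume that $u_1u_2u_3=1$ has an irreducible solution with $u_j\in\calC_j$. Then $\mathcal{D}$ exists in $(0,\infty]$ and equals the torsion volume of the Lagrangian of decomposable representations. Moreover:
\begin{enumerate}
\item[(i)] for $n\geq5$, $\mathcal{D}$ is always finite;
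\item[(ii)] for $n=4$, $\mathcal{D}=\infty$ if and only if there is also a solution in diagonal matrices;
\item[(iii)] for $n=3$, $\mathcal{D}=\infty$ if and only if there is also a reducible solution.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $\tau$ is complex conjugation. By \cite{FW,Sch}, $R\neq\emptyset$, so theorem \ref{main}(ii) gives the first assertion. Part (i) follows from corollary \ref{generic}.

Let $n=4$. By \eqref{regindex} and \eqref{paths}, a singular point has $\delta\geq d(3-d)/2$. A non-positive index thus forces $d=3$, and then $x(\pi)$ lies in a maximal torus. Conversely, a diagonal solution has a decomposition by diagonal matrices. For this decomposition $d=3$ and $|\Delta|=6$, so $\delta=0$.

Let $n=3$. A singular point restricts to a reducible solution. Conversely, a reducible solution is conjugate into $S(U(2)\times U(1))\simeq U(2)$. By \cite{FW,Sch}, this subgroup then contains a decomposable solution, together with its decomposition. For the corresponding point of $R$, the space $\fh^-$ contains the centre of $\mathfrak{u}(2)$. So $(d,|\Delta|)$ is $(1,2)$ or $(2,3)$, and $\delta\leq0$. In both cases theorem \ref{main}(ii) concludes.
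\end{proof}

\end{document}
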